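\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\title{Planar graphs of girth five can have\\ boundedly many perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\DEF}[1]{{\em #1\/}}

\begin{document}

\maketitle

\begin{abstract}
Every bridgeless cubic planar graph has exponentially many perfect
matchings. Goedgebeur, Jooken, Van den Eede and Zamfirescu asked
whether infinitely many 3-connected planar graphs of girth five can
have the same positive number of perfect matchings. We show that they
can, even if all vertices but one have degree three. Our graphs have
$n$ vertices and $3n/2+2$ edges, and fewer edges do not suffice. We
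also show that in every nearly cubic example almost all faces are
hexagons.
\end{abstract}

\section{Introduction}

Two kinds of results are known about the number of perfect matchings
of a planar graph. Those of the first kind say that this number is
large when the graph is cubic. Let $\Phi(G)$ be the number of perfect
matchings of $G$. We say that $G$ is \DEF{matchable} if $\Phi(G)>0$,
and \DEF{matching covered} if it is connected, has an edge, and each
of its edges lies in a perfect matching. Kardo\v{s}, Kr\'al',
Mi\v{s}kuf and Sereni \cite{KKMS} proved that $\Phi(G)$ is exponential
in the order of $G$ when $G$ is a fullerene, that is, a cubic plane
graph whose faces are pentagons and hexagons. Chudnovsky and Seymour
\cite{CS} extended this to all bridgeless cubic planar graphs, and
Esperet et al.\ \cite{EKKKN} removed the assumption of planarity.

Results of the second kind say that 3-connectivity alone guarantees
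very little. Goedgebeur, Jooken, Van den Eede and Zamfirescu
\cite{GJVZ} found infinite families of 3-connected planar graphs of
girth 3, and of girth 4, on which $\Phi$ is a positive constant. By
Euler's formula, the only other possible girth is 5, which is the
girth of the fullerenes. They left this case open.

\begin{problem}[{\cite[Problem 1]{GJVZ}}]\label{prob}
Is there an infinite family of matchable $3$-connected planar graphs
of girth $5$ with a constant number of perfect matchings?
\end{problem}

Small graphs give no hint of such a family. A computation reported in
\cite{GJVZ} shows that all matchable 3-connected planar graphs of
girth 5 with at most 50 vertices are matching covered, and matching
covered graphs of minimum degree 3 have at least linearly many perfect
matchings. Our main result is that the answer to Problem~\ref{prob} is
nevertheless positive.

\begin{theorem}\label{thm:main}
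For every even $n\ge108$, there is a $3$-connected planar graph of
order $n$ and girth $5$ with exactly $21\cdot12^5$ perfect matchings.
One of its vertices has degree $7$ and all others have degree $3$.
\end{theorem}

These graphs are as close to being cubic as they can be. By \cite{CS},
a vertex of degree larger than 3 is needed. To measure the distance
from cubic graphs more finely, define the \DEF{excess} of $G$ as
$$
\xi(G)=\sum_{v\in V(G)}(\deg(v)-3)=2|E(G)|-3|V(G)|.
$$
The excess of a graph of even order is even, and the graphs in
Theorem~\ref{thm:main} have excess 4. No smaller value is possible,
even without the assumptions on planarity and girth.

\begin{theorem}\label{thm:sharp}
Every $3$-connected graph of even order $n$ and excess at most $2$ has
at least $n/4+1$ perfect matchings.
\end{theorem}

Apart from two ends of bounded size, each graph in
Theorem~\ref{thm:main} is a narrow tube of hexagons. The hexagons
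cannot be avoided when the excess is small. Let $\beta(G)$ be the
least number of edges whose removal makes $G$ bipartite.

\begin{theorem}\label{thm:exp}
Every matchable triangle-free graph $G$ of minimum degree at least $3$
has at least $2^{(2\beta(G)-3\xi(G))/14}$ perfect matchings.
\end{theorem}

\begin{corollary}\label{cor:hex}
In a matchable $3$-connected plane graph $G$ of girth $5$, all but at
most $28\log_2\Phi(G)+6\,\xi(G)$ faces are hexagons.
\end{corollary}

Excess 0 thus forces exponentially many perfect matchings, and excess
4 allows a constant number. For excess 2 we prove only the linear
bound of Theorem~\ref{thm:sharp}, and we expect more to be true.

\begin{conjecture}
There is a constant $c>1$ such that every $3$-connected planar graph
of girth $5$, even order $n$ and excess $2$ has at least $c^n$ perfect
matchings.
\end{conjecture}

The idea of sorting the perfect matchings of a hexagonal tube by the
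way they cross a cut around the tube is known from chemical graph
theory; see Sachs, Hansen and Zheng \cite{SHZ}. We use an extreme
class, which has a single member, and attach to the tube a cap that
excludes all other classes. The statements above are proved in
Section~4. Theorem~\ref{thm:main} is obtained there as the case $j=0$
of the following result, which shows that growth rates between
constant and exponential occur as well.

\begin{theorem}\label{thm:general}
For every integer $j\ge0$ and every even $n\ge108+20j$, there is a
$3$-connected planar graph of order $n$ and girth $5$ with exactly
$21\cdot12^{5+j}$ perfect matchings. One of its vertices has degree
$7$ and all others have degree $3$.
\end{theorem}

\section{Frozen configurations}

Graphs are simple unless we call them multigraphs. Let $B$ be a graph
and let $A\subseteq V(B)$. An \DEF{odd expansion} of $B$ at $A$ is a
graph $G$ together with a partition of $V(G)$ into sets $D_w$,
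$w\in V(B)$, such that:
\begin{enumerate}
\item[(i)] Every $|D_w|$ is odd, and $D_w=\{w\}$ if $w\notin A$.
\item[(ii)] For $w\ne w'$, exactly one edge joins $D_w$ to $D_{w'}$ if
$ww'\in E(B)$, and no edge does otherwise.
\end{enumerate}
We identify the edges in (ii) with the corresponding edges of $B$.
Note that $B$ is an odd expansion of itself.

In this section we construct graphs that have all the required
properties except for a few short cycles.

\begin{theorem}\label{thm:base}
For every $k\ge1$, there are a graph $B_k$ of order $2k+16$ and sets
$Q\subseteq A$ of vertices of degree $3$ in $B_k$, with $|Q|=5$ and
$|A|=k+9$, such that:
\begin{enumerate}
\item[\rm (a)] $B_k$ is planar and $3$-connected. It has one vertex of
degree $7$, and all other vertices have degree $3$.
\item[\rm (b)] Every cycle of length at most $4$ in $B_k$ meets $Q$.
\item[\rm (c)] If $M$ is a perfect matching of an odd expansion of
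$B_k$ at $A$, then $M\cap E(B_k)$ is a perfect matching of $B_k$.
\item[\rm (d)] $\Phi(B_k)=21$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $e$ and $f$ be distinct edges on a common face of a plane graph.
To \DEF{insert} an edge $ab$ between $e$ and $f$ means to subdivide
$e$ by a new vertex $a$, to subdivide $f$ by a new vertex $b$, and to
join $a$ and $b$ through that face. This operation preserves
planarity, and it is well known to preserve 3-connectivity (see
Barnette and Gr\"unbaum \cite{BG}).

Start with the wheel that has hub $z$ and rim $x_1x_2\dots x_7$, and
perform the following insertions in the given order:
\begin{itemize}
\item[I1:] $y_1y_3$ between $x_1x_2$ and $x_3x_4$;
\item[I2:] $u_0y_2$ between $y_1y_3$ and $x_2x_3$;
\item[I3:] $y_4y_7$ between $x_4x_5$ and $x_7x_1$;
\item[I4:] $u_1y_5$ between $y_4y_7$ and $x_5x_6$;
\item[I5:] $r_1y_6$ between $u_1y_7$ and $x_6x_7$.
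\end{itemize}
Step I1 divides the face bounded by the rim into two faces. Step I2
takes place in the one bounded by $y_1x_2x_3y_3$, and I3 in the other.
Step I4 takes place in the face $y_4x_5x_6x_7y_7$, and I5 in the face
$u_1y_5x_6x_7y_7$. The resulting graph is $B_1$. It has 18 vertices,
and the rim has become the 14-cycle $C=x_1y_1x_2y_2\dots x_7y_7$.

We give $y_6$ the second name $r_0$, and $y_7$ the second name
$r_{-1}$. Then, for $k=1$, the neighbors of $r_k$ in $B_k$ are $u_k$,
$r_{k-1}$ and $r_{k-2}$. Whenever this holds, the edges $r_kr_{k-2}$
and $r_kr_{k-1}$ lie on a common face, and we obtain $B_{k+1}$ by
inserting
\begin{itemize}
\item[I6:] $u_{k+1}r_{k+1}$ between $r_kr_{k-2}$ and $r_kr_{k-1}$.
\end{itemize}
The neighbors of $r_{k+1}$ are now $u_{k+1}$, $r_k$ and $r_{k-1}$, so
the process can be continued. The graph $B_k$ has $2k+16$ vertices and
satisfies (a).

The set $U=\{x_1,\dots,x_7,u_0,\dots,u_k\}$ is independent in $B_k$.
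With $y_0=y_7$, its vertices have the following neighborhoods:
\begin{equation}\label{eq:nbhd}
\begin{aligned}
N(x_i)&=\{z,y_{i-1},y_i\} && (1\le i\le7),\\
N(u_0)&=\{y_1,y_2,y_3\},\\
N(u_1)&=\{y_4,y_5,r_1\},\\
N(u_i)&=\{r_{i-3},r_{i-1},r_i\} && (2\le i\le k).
\end{aligned}
\end{equation}
The only edges with no end in $U$ are $r_kr_{k-1}$ and $r_kr_{k-2}$.
We set
$$
A=U\cup\{r_k\}\qquad\mbox{and}\qquad Q=\{x_2,x_3,x_5,x_7,r_k\}.
$$

\medskip
\textbf{Short cycles:} The graph $B_k-r_k$ is bipartite, with $U$ as
one of its classes. Hence a cycle of length at most 4 that avoids
$r_k$ is a 4-cycle through two vertices of $U$ with two common
neighbors. We list such pairs using (\ref{eq:nbhd}).

Two vertices $x_i$ and $x_{i'}$ form such a pair only if they are
consecutive on the rim of the wheel. The vertex $u_0$ forms a pair
only with $x_2$ and $x_3$, and $u_1$ only with $x_5$. For $i\ge2$, the
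set $N(u_i)$ contains at most one of $z,y_1,\dots,y_7$, so $u_i$ forms
no pair with $x_1,\dots,x_7$. Finally, $u_i$ and $u_{i'}$ with
$2\le i<i'$ have at most one common neighbor, because the three
positive differences of the numbers $0,1,3$ are distinct. Every pair
on this list contains one of $x_2,x_3,x_5,x_7$. This proves (b).

\medskip
\textbf{The cap:} Let $M$ be a perfect matching of an odd expansion of
$B_k$ at $A$. Since $|D_w|$ is odd, at least one edge of $M$ leaves
each set $D_w$. By (\ref{eq:nbhd}), all edges that leave the eight
sets $D_{x_1},\dots,D_{x_7},D_{u_0}$ end at the eight vertices
$z,y_1,\dots,y_7$. Therefore exactly one edge of $M$ leaves each of
these sets, and these edges cover $z,y_1,\dots,y_7$.

\medskip
\textbf{The tube:} We show by induction on $i=1,\dots,k$ that $u_ir_i$
is the only edge of $M$ that leaves $D_{u_i}$. By (\ref{eq:nbhd}), the
other two edges leaving $D_{u_i}$ end in
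$\{y_4,\dots,y_7,r_1,\dots,r_{i-1}\}$. These vertices are covered by
edges of $M$ coming from other sets, by the previous paragraph and the
induction hypothesis. Since some edge of $M$ leaves $D_{u_i}$, the
claim follows. In the same way, $r_{k-1}$ and $r_{k-2}$ are covered by
edges that do not meet $D_{r_k}$, so $u_kr_k$ is the only edge of $M$
that leaves $D_{r_k}$. This proves (c).

\medskip
\textbf{Counting:} Apply the last two paragraphs to $B_k$ itself. A
perfect matching of $B_k$ consists of $u_1r_1,\dots,u_kr_k$ and of a
perfect matching of the subgraph induced by $V(C)\cup\{z,u_0\}$. There
are 7 choices for the partner $x_i$ of $z$, and 3 choices for the
partner $y_{i'}$ of $u_0$. The vertices $x_i$ and $y_{i'}$ are at odd
distance on $C$, so $C-x_i-y_{i'}$ consists of at most two paths of
even order and has exactly one perfect matching. This proves (d).
\end{proof}

\section{Barriers and bridges}

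This section contains the lemmas behind the lower bounds in Theorems
\ref{thm:sharp} and \ref{thm:exp}. We write $e(S)$ for the number of
edges with both ends in a vertex set $S$. We use three classical
results, all of which can be found in the book of Lov\'asz and Plummer
\cite{LP}.
\begin{enumerate}
\item[(T)] (Tutte \cite{T}) If a multigraph of even order has no
perfect matching, then there is a vertex set $S$ whose removal leaves
at least $|S|+2$ components of odd order.
\item[(K)] (Kotzig \cite{K}) If a connected graph has exactly one
perfect matching, then this matching contains a bridge.
\item[(E)] (Edmonds, Lov\'asz and Pulleyblank \cite{ELP}) A matching
covered graph with $n$ vertices and $m$ edges has at least $1+(m-n)/2$
perfect matchings.
\end{enumerate}

The cubic case of the first lemma is classical, and our proof extends
the usual one.

\begin{lemma}\label{lem:allowed}
Let $G$ be a loopless $3$-edge-connected multigraph of even order. If
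$\xi(G)=0$, then every edge of $G$ lies in a perfect matching. If
$\xi(G)=2$, then all edges but at most one do.
\end{lemma}

\begin{proof}
Assume that $\xi(G)\le2$ and that an edge $uv$ lies in no perfect
matching. Apply (T) to $G-u-v$, and add $u$ and $v$ to the set it
provides. We obtain a set $S$ with $e(S)\ge1$ such that $G-S$ has at
least $|S|$ odd components. At least three edges leave each component
of $G-S$. If $q$ is the number of all these components, then
$$
3|S|\le3q\le\sum_{v\in S}\deg(v)-2e(S)\le3|S|+\xi(G)-2 .
$$
This is impossible if $\xi(G)=0$, which proves the first statement.

If $\xi(G)=2$, then equality holds throughout. Thus $uv$ is the only
edge within $S$, all vertices outside $S$ have degree 3, and $G-S$ has
exactly $|S|$ components, each of odd order and with exactly three
edges leaving it. For such a component $K$, let $G_K$ arise from $G$
by identifying all vertices outside $K$ and deleting loops. Then $G_K$
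is cubic, 3-edge-connected and of even order. By the first statement,
each of its edges lies in a perfect matching of $G_K$.

Let $f$ be any other edge of $G$. It belongs to some $G_K$. Choose a
perfect matching of $G_K$ that contains $f$. This matching has exactly
one edge from $K$ to $S$; let $s\in S$ be its end. Consider any
$a\ge1$ components of $G-S$ other than $K$, and let $T\subseteq S$ be
the set of their neighbors. The union of $T$ and these components is
disjoint from $K$. Hence at least three edges leave this union, and
they are all incident with $T$. It follows that
$$
3a+3\le\sum_{v\in T}\deg(v)\le3|T|+2,
$$
so $|T\setminus\{s\}|\ge a$. By Hall's theorem, we can choose one edge
leaving each component $K'\ne K$ so that these edges end at distinct
vertices of $S\setminus\{s\}$. Extend each of them to a perfect
matching of the corresponding $G_{K'}$. The union of all the chosen
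matchings is a perfect matching of $G$ that contains $f$.
\end{proof}

The next lemma is a standard halving argument. The graph with no
vertices is considered to have one perfect matching.

\begin{lemma}\label{lem:halving}
Every matchable graph $G$ has a matching with $k\le\log_2\Phi(G)$
edges and vertex set $X$ such that $\Phi(G-X)=1$.
\end{lemma}

\begin{proof}
We use induction on $\Phi(G)$. If $\Phi(G)=1$, take $k=0$. Otherwise,
some vertex $u$ is covered by different edges in two perfect
matchings. One of these edges, say $uv$, lies in at most half of all
perfect matchings. Then $1\le\Phi(G-u-v)\le\Phi(G)/2$, and we add $uv$
to the matching obtained for $G-u-v$.
\end{proof}

Let $M$ be a perfect matching of a graph $H$. A \DEF{hierarchy} on $M$
assigns to some of the edges $f\in M$ a vertex of $H$, called the
\DEF{parent} of $f$, subject to the following condition. If we pass
from $f$ to the edge of $M$ that covers its parent, and keep repeating
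this step, then we eventually reach an edge without a parent. Edges
without a parent are \DEF{roots}, and the parents met on the way are
the \DEF{ancestors} of $f$. An edge is a \DEF{child} of its parent.

\begin{lemma}\label{lem:hierarchy}
If $M$ is the only perfect matching of $H$, then $M$ has a hierarchy
with the following property. For every edge of $H$ that is not in $M$,
one of its ends is an ancestor of the edge of $M$ covering the other
end.
\end{lemma}

\begin{proof}
It suffices to treat connected graphs. For these we prove by induction
on the order that there is such a hierarchy with a single root. By
(K), some edge $uv\in M$ is a bridge. Every component $K$ of $H-u-v$
has a unique perfect matching, so the induction hypothesis applies to
it. Since $H$ is connected and $uv$ is a bridge, exactly one of $u$
and $v$ has neighbors in $K$. Make that vertex the parent of the root
of $K$. It is then an ancestor of every edge of $M$ in $K$, and $uv$
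is the only root that remains.
\end{proof}

\begin{lemma}\label{lem:bipartite}
Let $G$ be a triangle-free graph of minimum degree at least $3$, and
let $X$ be the vertex set of a matching with $k$ edges. If
$\Phi(G-X)=1$, then $\beta(G)\le7k+\frac32\,\xi(G)$.
\end{lemma}

\begin{proof}
Let $M$ be the perfect matching of $H=G-X$, with the hierarchy from
Lemma~\ref{lem:hierarchy}. Let $R$ be the set of all parents, and put
$U=V(H)\setminus R$ and $W=R\cup X$. Suppose that $p$, $s$ and $t$
edges of $M$ have, respectively, zero, one and two ends in $R$. We
call the $p$ edges of the first kind \DEF{leaves}. Every edge of $H$
outside $M$ has an end in $R$, so $e(U)=p$. Also $|U|=2p+s$ and
$|W|=s+2t+2k$. We write $\xi=\xi(G)$.

At least $3|U|-2p=4p+3s$ edges join $U$ to $W$, and the degrees of the
vertices of $W$ sum to at most $3|W|+\xi$. Therefore
\begin{equation}\label{eq:upper}
2e(W)\le6t-4p+6k+\xi .
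\end{equation}

We next bound $e(W)$ from below. Let $c$ be the number of roots, and
let $h(w)$ be the number of children of $w\in R$. There are $p+s+t-c$
children in total and $|R|=s+2t$, so
$$
\sum_{w\in R}(h(w)-1)=p-t-c .
$$
In particular, $t\le p$. Moreover, the vertices with $h(w)\ge2$ have
at most $2(p-t-c)$ children altogether. Let $R_1$ be the set of
vertices that have exactly one child and whose child is a leaf. Every
leaf is a root, or a child of a vertex with $h(w)\ge2$, or the child
of a vertex in $R_1$. Hence
$$
|R_1|\ge p-c-2(p-t-c)\ge2t-p .
$$

Let $w\in R_1$ and let $f$ be its child. Then $w$ is an ancestor of no
edge other than $f$. Since $G$ is triangle-free, $w$ is adjacent to at
most one end of $f$. As $\deg(w)\ge3$, it has a neighbor $w'$ that is
neither an end of $f$ nor its partner in $M$. By
Lemma~\ref{lem:hierarchy}, either $w'\in X$, or $w'$ is an ancestor of
the edge of $M$ covering $w$. That edge is not a leaf, so in both
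cases $w'\in W\setminus R_1$. The edges $ww'$, $w\in R_1$, are
therefore distinct and lie within $W$. None of them is among the $t$
edges of $M$ within $R$ or the $k$ edges of the matching on $X$.
Consequently,
\begin{equation}\label{eq:lower}
e(W)\ge t+k+|R_1|\ge3t-p+k .
\end{equation}

Inequalities (\ref{eq:upper}) and (\ref{eq:lower}) give
$p\le2k+\xi/2$. From (\ref{eq:upper}) and $t\le p$ we then get
$e(W)\le p+3k+\xi/2\le5k+\xi$. Removing the edges within $U$ and
within $W$ makes $G$ bipartite, so
$\beta(G)\le p+e(W)\le7k+\frac32\xi$.
\end{proof}

\section{Proof of the main theorem}

It remains to remove the short cycles from $B_k$. Let $\Delta$ be the
graph of the dodecahedron, let $d$ be one of its vertices, and put
$D=\Delta-d$. The three neighbors of $d$ are the \DEF{terminals} of
$D$. If $v$ is a vertex of degree 3 in a graph $G$, then to
\DEF{substitute} $D$ for $v$ means to replace $v$ by a copy of $D$,
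attaching the three edges at $v$ to the three terminals, one to each.
This adds 18 vertices, and all vertices of the copy have degree 3 in
the new graph.

\begin{proposition}\label{prop:sub}
Let $G$ be a $3$-connected planar graph, and let $G'$ be obtained by
substituting $D$ for a vertex $v$ of degree $3$.
\begin{itemize}
\item[\rm (a)] $G'$ is planar and $3$-connected.
\item[\rm (b)] Every cycle of length at most $4$ in $G'$ is a cycle of
$G-v$.
\item[\rm (c)] For each terminal $t$, we have $\Phi(D-t)=12$.
\end{itemize}
\end{proposition}

\begin{proof}
The terminals lie on a common face of $D$. We can thus draw $D$, or
its mirror image, in a small disk around $v$, and $G'$ is planar. Let
$Z$ be a set of at most two vertices of $G'$. If $Z$ avoids $D$, then
contracting the connected subgraph $D$ of $G'-Z$ gives $G-Z$, which is
connected. If $Z\subseteq V(D)$, then contracting the connected
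subgraph $G-v$ gives $\Delta-Z$, which is connected. Otherwise $Z$ has
one vertex in each of the 2-connected graphs $D$ and $G-v$. Both of
them stay connected, and at least one of the three disjoint edges
between them avoids $Z$. In each case $G'-Z$ is connected, so (a)
holds.

Since $\Delta$ has girth 5, the graph $D$ has no cycle of length at
most 4, and its terminals are pairwise at distance at least 3. A cycle
of $G'$ that meets both $D$ and $G-v$ contains a path in $D$ between
two terminals, as well as two edges leaving $D$. Its length is
therefore at least 5. This proves (b).

The perfect matchings of $D-t$ correspond to those of $\Delta$ that
contain the edge $dt$. It is well known that $\Phi(\Delta)=36$: the
2-factors of $\Delta$ are its 30 Hamiltonian cycles and the six
2-factors formed by two opposite pentagons and a 10-cycle. Since
$\Delta$ is cubic and edge-transitive, each edge lies in a third of
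the perfect matchings. This gives (c).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
Put $k=(n-106-18j)/2$, so that $k\ge j+1$. Let $B_k$, $Q$ and $A$ be
as in Theorem~\ref{thm:base}. Choose a set $Q'$ of $5+j$ vertices with
$Q\subseteq Q'\subseteq A$, and let $G$ be obtained from $B_k$ by
substituting $D$ for the vertices of $Q'$, one after another. Then $G$
has $2k+16+18(5+j)=n$ vertices. One of them has degree 7 and the
others have degree 3. By Proposition~\ref{prop:sub}(a), $G$ is planar
and 3-connected. By Theorem~\ref{thm:base}(b) and
Proposition~\ref{prop:sub}(b), it has no cycle of length at most 4.
Since $D$ contains a pentagon, the girth of $G$ is 5.

As $D$ has 19 vertices, $G$ is an odd expansion of $B_k$ at $A$. By
Theorem~\ref{thm:base}(c), every perfect matching of $G$ restricts to
a perfect matching of $B_k$. Conversely, a perfect matching of $B_k$
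covers exactly one terminal in each copy of $D$. By
Proposition~\ref{prop:sub}(c), it extends to each copy in 12 ways,
independently of the other copies. Theorem~\ref{thm:base}(d) now gives
$\Phi(G)=21\cdot12^{5+j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The graph $G$ has $3n/2+\xi(G)/2$ edges, where $\xi(G)\in\{0,2\}$. By
Lemma~\ref{lem:allowed}, at least $3n/2$ of them lie in perfect
matchings. The edges that lie in perfect matchings form a spanning
subgraph whose components $G_1,\dots,G_\ell$ are matching covered. By
(E),
$$
\Phi(G)=\prod_{i=1}^{\ell}\Phi(G_i)
\ge1+\sum_{i=1}^{\ell}\bigl(\Phi(G_i)-1\bigr)
\ge1+\frac{3n/2-n}{2}=\frac n4+1 . \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp} and Corollary \ref{cor:hex}]
Lemmas \ref{lem:halving} and \ref{lem:bipartite} give
$$
\beta(G)\le7\log_2\Phi(G)+\tfrac32\,\xi(G),
$$
which is the statement of the theorem. Now let $G$ be as in the
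corollary, and let $f_i$ be the number of its faces of length $i$. A
set of edges whose removal makes $G$ bipartite meets the boundary of
every pentagonal face, and each edge lies on two faces. Hence
$f_5\le2\beta(G)$. Euler's formula gives
$\sum_i(6-i)f_i=12+2\xi(G)>0$, so $\sum_{i\ge7}f_i\le f_5$. The number
of faces that are not hexagons is thus at most
$4\beta(G)\le28\log_2\Phi(G)+6\,\xi(G)$.
\end{proof}

\end{document}
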